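\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of global existence for the Vlasov-Darwin system
with small initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Seehafer's theorem that classical solutions of the
Vlasov-Darwin system with small initial data are global. The decay of the
charge density is obtained by comparing two particles which meet at the same
point. This requires no estimate for the transverse electric field, and none
for derivatives of the fields or of the flow. As a consequence, the smallness
threshold does not depend on the derivatives of the datum.
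\end{abstract}

\section{Introduction}

A collisionless plasma with one species of particles is described by a density
$f(t,x,p)\ge 0$, where $x\in\R^3$ is the position and $p\in\R^3$ the momentum.
In normalized units it obeys the Vlasov equation
\begin{equation}\label{vlasov}
\partial_t f+v(p)\cdot\nabla_x f+(E+v(p)\times B)\cdot\nabla_p f=0,
\qquad v(p)=\frac{p}{\sqrt{1+|p|^2}},
\end{equation}
and the fields $E$ and $B$ are generated by the charge and the current
\begin{equation}\label{rhoj}
\rho=\int f\,dp,\qquad j=\int v(p)f\,dp .
\end{equation}
In the Darwin model one writes $E=E_L+E_T$, with $E_L$ curl free and $E_T$
divergence free, and omits $\partial_tE_T$ from Maxwell's equations:
\begin{equation}\label{darwin}
\partial_tE_L-\nabla\times B=-j,\quad \nabla\cdot E_L=\rho,\quad
\partial_tB+\nabla\times E_T=0,\quad \nabla\cdot B=0 .
\end{equation}
As in \cite{pal06,see08}, these equations are solved by potentials which
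vanish as $|x|\to\infty$,
\begin{equation}\label{pot}
E_L=\nabla\Phi,\quad E_T=-\partial_tA,\quad B=\nabla\times A,\qquad
\Delta\Phi=\rho,\quad \Delta A=-\mathbb{P}j ,
\end{equation}
where $\mathbb{P}$ projects onto divergence free fields. Equations
\eqref{vlasov}--\eqref{pot} form the Vlasov-Darwin (VD) system.

Global weak solutions were found by Benachour et al.\ \cite{ben03} for small
data and by Pallard \cite{pal06} in general. Pallard also developed the local
theory of classical solutions. Starting from it, Seehafer \cite{see08} proved
that classical solutions with small data are global. He follows the bootstrap
scheme introduced by Bardos and Degond \cite{bd85} for the Vlasov-Poisson
system. The decay of $\rho$ comes from a Jacobian of the characteristic flow,
so that the decay of all fields and of their gradients has to be propagated,
and a separate continuous dependence result starts the bootstrap.
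Sospedra-Alfonso, Agueh and Illner \cite{sai12} gave a second proof, with
better decay rates, in terms of the canonical momentum $p+A$. Their work also
includes estimates for $E_T$ and for the gradients of the fields.

We keep the bootstrap scheme, but apply it to the size of $(\rho,j)$ alone.
This size controls a H\"older norm of $\nabla\Phi$ and $\nabla A$. The main
observation is that the H\"older bound suffices to show that the momenta
present at a point $(t,x)$ form a set of diameter $O(1/t)$. Two ingredients
are borrowed. The use of the canonical momentum, which removes $E_T$ from the
equations of motion, is taken from \cite{sai12}. The idea of bounding $\rho$
through the diameter of the momentum set appears in the work of Glassey and
Strauss \cite{gs87} on the Vlasov-Maxwell system, where it rests on bounds for
the gradients of the fields. Our argument also removes the condition on
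$\nabla f(0)$ imposed in \cite{see08}. For the Vlasov-Poisson system, a small
data theorem without smallness of the derivatives is due to Schaeffer
\cite{sch21}.

Section \ref{results} states the theorem and two propositions. They are proved
in Sections \ref{sources}--\ref{proof}. The only result on the VD system
quoted there is Pallard's local existence theorem with its continuation
criterion, which \cite{see08} uses as well. Section \ref{construction} is a
supplement. It shows that for small data even this quotation can be avoided.

\section{Results}\label{results}

We fix $R_0,P_0>0$ and write $B_r=\{x\in\R^3:|x|<r\}$. Vectors carry the
Euclidean norm and matrices the operator norm. The initial data are taken from
\[
\mathcal{D}_0:=\{f_0\in C^2_c(\R^6): f_0\ge0,\
\operatorname{supp}f_0\subset B_{R_0}\times B_{P_0}\}.
\]
A solution on $[0,T[$ is called classical if $f$, $E_L$ and $B$ are $C^1$, if
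$E_T$ and $\nabla_xE_T$ are continuous, and if each $f(t)$ has compact
support.

\begin{thm}\label{main}
There are $\delta,C_1>0$, depending only on $R_0$ and $P_0$, such that for
every $f_0\in\mathcal{D}_0$ with $\|f_0\|_\infty\le\delta$ the classical
solution of the VD system with $f(0)=f_0$ exists for all $t\ge0$. It vanishes
for $|p|\ge P_0+1$ and satisfies
$\|\rho(t)\|_\infty\le C_1\|f_0\|_\infty(1+t)^{-3}$.
\end{thm}

The main theorem of \cite{see08} is the global existence assertion under the
additional hypotheses $\|f_0\|_\infty\le1$ and $\|\nabla f_0\|_\infty\le1$.
The local theory, valid for data of any size, reads as follows. We state it in
the form used in \cite[Section 2 and Theorem 5.3]{see08}.

\begin{thm}[Pallard \cite{pal06}]\label{local}
For every nonnegative $f_0\in C^2_c(\R^6)$ the VD system has a unique
classical solution with $f(0)=f_0$ on a maximal interval $[0,T_{\max}[$, where
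$T_{\max}>0$. If the set
$\{p: f(t,x,p)\ne0\text{ for some }x\in\R^3,\ 0\le t<T_{\max}\}$
is bounded, then $T_{\max}=\infty$.
\end{thm}

It is convenient to collect sources and potentials into vectors in $\R^4$:
\[
w(p):=(1,v(p)),\qquad \sigma:=(\rho,j)=\int w(p)f\,dp,\qquad U:=(\Phi,A).
\]
Then $|w|\le2$, and $w$ is Lipschitz with constant $1$. The Poisson equations
in \eqref{pot} give
\begin{equation}\label{kernel}
\Phi=-\frac1{4\pi|x|}*\rho,\qquad
A=\frac1{8\pi|x|}\Big(\id+\frac{x\otimes x}{|x|^2}\Big)*j ,
\end{equation}
see the Appendix. We abbreviate this as $U=\K*\sigma$. The estimates use only
that the matrix $\K$ is smooth away from $0$ and homogeneous of degree $-1$.

A classical solution is constant along the curves $\dot X=v(P)$,
$\dot P=E+v(P)\times B$. These exist as long as the solution does, since
$|\dot X|<1$ and the fields are continuous. Hence the support of $f$ is
bounded on compact time intervals, $\sigma$ and $U$ are $C^1$, and
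\begin{equation}\label{cone}
\sigma(t,x)=0\quad\text{for }|x|\ge R_0+t .
\end{equation}
Because $v\times(\nabla\times A)=\sum_iv_i\nabla A_i-(v\cdot\nabla)A$, the
equations of motion are equivalent to
\begin{equation}\label{char}
\dot X=v(P),\qquad \dot\Pi=\nabla U(s,X)\,w(P),\qquad
\text{where }\Pi(s):=P(s)+A(s,X(s)).
\end{equation}
Here $\nabla U$ is the matrix with columns
$\nabla\Phi,\nabla A_1,\nabla A_2,\nabla A_3$. No time derivative of $A$
occurs in \eqref{char}. A curve $(X,P)$ for which $X$ and $\Pi$ are $C^1$ and
satisfy \eqref{char} will be called a characteristic of $U$.

\begin{defn}
Let $U$ and $\nabla U$ be continuous on $[0,a]\times\R^3$. A continuous
function $f$ on $[0,a]\times\R^6$ is transported by $U$ if for every $(t,x,p)$
there is a characteristic on $[0,t]$ which ends at $(x,p)$ and along which $f$
is constant. The potential $U$ satisfies the decay condition with parameter
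$\alpha$ on $[0,a]$ if for $0\le t\le a$ and $x,y\in\R^3$
\begin{gather*}
|U(t,x)|\le\alpha(1+t)^{-1},\qquad |\nabla U(t,x)|\le\alpha(1+t)^{-2},\\
|\nabla U(t,x)-\nabla U(t,y)|\le\alpha(1+t)^{-5/2}|x-y|^{1/2}.
\end{gather*}
\end{defn}

In particular, a classical solution is transported by its own potential. The
first proposition passes from the potentials to the sources, and the second
one leads back.

\begin{prop}\label{prop1}
There are $0<\alpha\le1/16$ and $C_1\ge\frac{8\pi}3P_0^3$, depending only on
$R_0$ and $P_0$, with the following property. Let $U$ satisfy the decay
condition with parameter $\alpha$ on $[0,a]$, and let $f$ be transported by
$U$ with $f(0)=f_0\in\mathcal{D}_0$. Then $f$ vanishes for $|p|\ge P_0+1$, and
\[
\Big|\int w(p)f(t,x,p)\,dp\Big|\le C_1\|f_0\|_\infty(1+t)^{-3}
\qquad(0\le t\le a,\ x\in\R^3).
\]
\end{prop}

\begin{prop}\label{prop2}
There is $C_2>0$, depending only on $R_0$, with the following property. Let
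$t\ge0$, and let $\sigma\colon\R^3\to\R^4$ be continuous and vanish outside
$B_{R_0+t}$. Then $U=\K*\sigma$ is $C^1$ and
\begin{gather*}
\|U\|_\infty\le C_2(1+t)^2\|\sigma\|_\infty,\qquad
\|\nabla U\|_\infty\le C_2(1+t)\|\sigma\|_\infty,\\
|\nabla U(x)-\nabla U(y)|\le C_2(1+t)^{1/2}\|\sigma\|_\infty|x-y|^{1/2}.
\end{gather*}
\end{prop}

Thus \eqref{cone} and a bound $\|\sigma(t)\|_\infty\le m(1+t)^{-3}$ imply the
decay condition with parameter $C_2m$.

\section{Decay of the sources}\label{sources}

If two free particles start in $B_{R_0}$ and meet at time $t$, their
velocities differ by at most $2R_0/t$. We show that a bound of this order
survives under the decay condition.

\medskip
{\em Proof of Proposition \ref{prop1}.} Put
\[
\kappa:=\big(1+(P_0+1)^2\big)^{-3/2}\le1,\qquad \alpha:=\kappa/16 .
\]
The symmetric matrix $Dv(p)=(1+|p|^2)^{-1/2}(\id-v\otimes v)$ has the
eigenvalues $(1+|p|^2)^{-1/2}$ and $(1+|p|^2)^{-3/2}$, so that
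\begin{equation}\label{Dv}
\kappa\,\id\le Dv(p)\le\id\qquad\text{for }|p|\le P_0+1 .
\end{equation}
Along a characteristic we have $|P-\Pi|\le\alpha$ and
$|\dot\Pi(s)|\le2\alpha(1+s)^{-2}$. If it starts in
$\operatorname{supp}f_0$, then
\begin{equation}\label{mom}
|P(s)|\le|P(0)|+4\alpha<P_0+1 .
\end{equation}
This proves the first assertion.

Now fix $(t,x)$, and let $f(t,x,p)\ne0$ and $f(t,x,\bar p)\ne0$. There are
characteristics $(X,P)$ and $(\bar X,\bar P)$ on $[0,t]$ which start in
$\operatorname{supp}f_0$ and end at $(x,p)$ and $(x,\bar p)$. Their differences
\[
\xi:=X-\bar X,\qquad q:=P-\bar P,\qquad \eta:=\Pi-\bar\Pi
\]
satisfy $|\xi(0)|\le2R_0$, $\xi(t)=0$ and $\eta(t)=q(t)=p-\bar p$. We estimate
each of the two numbers
\[
L:=\int_0^t|q(s)|\,ds,\qquad J:=\int_0^t|q(s)-q(t)|\,ds
\]
in terms of the other.

The first equation in \eqref{char} gives $\dot\xi=Mq$, where
$M(s)=\int_0^1Dv(\bar P(s)+\theta q(s))\,d\theta$. By \eqref{Dv} and
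\eqref{mom} we have $\kappa\,\id\le M\le\id$. Therefore $|\xi(s)|\le L$ on
$[0,t]$, and the identity
\[
\Big(\int_0^tM(s)\,ds\Big)q(t)=-\xi(0)-\int_0^tM(s)\big(q(s)-q(t)\big)\,ds
\]
yields
\begin{equation}\label{first}
\kappa t|q(t)|\le2R_0+J,\qquad\text{hence}\qquad
\kappa L\le\kappa\big(t|q(t)|+J\big)\le2R_0+2J .
\end{equation}

The second equation in \eqref{char}, the decay condition and $|\xi|\le L$ give
\begin{align*}
|q(s)-\eta(s)|&=|A(s,X(s))-A(s,\bar X(s))|\le\alpha(1+s)^{-2}L,\\
|\dot\eta(s)|&\le2\alpha(1+s)^{-5/2}L^{1/2}+\alpha(1+s)^{-2}|q(s)| .
\end{align*}
Since $q(s)-q(t)=q(s)-\eta(s)-\int_s^t\dot\eta(\tau)\,d\tau$, Fubini's theorem
shows that
\begin{equation}\label{second}
J\le\int_0^t|q(s)-\eta(s)|\,ds+\int_0^ts\,|\dot\eta(s)|\,ds
\le\alpha L+4\alpha L^{1/2}+\alpha L\le4\alpha L+2\alpha .
\end{equation}
Here we used $\int_0^\infty s(1+s)^{-5/2}ds\le2$ and $2L^{1/2}\le1+L$.

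As $4\alpha=\kappa/4$, the inequalities \eqref{first} and \eqref{second}
combine to $J\le\frac12(R_0+J)+2\alpha$. So $J\le R_0+1$, and \eqref{first}
gives $\kappa t|p-\bar p|\le3R_0+1$. Together with \eqref{mom} this means
\[
(1+t)|p-\bar p|\le c_0:=\frac{3R_0+1}{\kappa}+2(P_0+1).
\]
Thus $f(t,x,\cdot)$ vanishes outside a ball of radius $c_0/(1+t)$. Since
$|wf|\le2\|f_0\|_\infty$, the proposition follows with
$C_1=\frac{8\pi}3c_0^3$. \hfill$\Box$

\section{Decay of the potentials}\label{potentials}

{\em Proof of Proposition \ref{prop2}.} By homogeneity,
$|\nabla^n\K(y)|\le C|y|^{-1-n}$ for $n=0,1,2$. This implies
\begin{equation}\label{holder}
|\nabla\K(y)-\nabla\K(z)|\le C|y-z|^{1/2}\big(|y|^{-5/2}+|z|^{-5/2}\big).
\end{equation}
Indeed, assume $|y|\le|z|$. If $|y-z|\le|y|/2$, the mean value theorem bounds
the left-hand side by $C|y-z||y|^{-3}$. Otherwise we bound it by $C|y|^{-2}$.
In both cases the bound is at most $C|y-z|^{1/2}|y|^{-5/2}$.

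Let $r=R_0+t\le(1+R_0)(1+t)$. For $0<k<3$ and every $x\in\R^3$,
\begin{equation}\label{ball}
\int\frac{|\sigma(z)|}{|x-z|^k}\,dz
\le\|\sigma\|_\infty\Big(\int_{|x-z|<r}\frac{dz}{|x-z|^k}+\frac{|B_r|}{r^k}\Big)
\le C(k)\,r^{3-k}\|\sigma\|_\infty .
\end{equation}
As $\K\in W^{1,1}_{\rm loc}(\R^3)$, we have $\nabla U=\nabla\K*\sigma$ in the
sense of distributions. The cases $k=1$ and $k=2$ of \eqref{ball} give the
first two estimates. The case $k=5/2$ and \eqref{holder} give the third, which
also shows that $U$ is $C^1$. \hfill$\Box$

\section{Proof of the theorem}\label{proof}

With the constants from Propositions \ref{prop1} and \ref{prop2} we set
\[
m:=\frac{\alpha}{C_2},\qquad \delta:=\frac{m}{2C_1}.
\]
Let $f$ be a classical solution on $[0,T[$ with $f_0\in\mathcal{D}_0$ and
$\|f_0\|_\infty\le\delta$. The function
$\mu(t):=(1+t)^3\|\sigma(t)\|_\infty$ is continuous, and
$\mu(0)\le\frac{8\pi}3P_0^3\delta\le m/2$.

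Suppose that $\mu\le m$ on $[0,a]$ for some $a<T$. By \eqref{cone} and
Proposition \ref{prop2}, $U$ satisfies the decay condition with parameter
$\alpha$ on $[0,a]$. Proposition \ref{prop1} then shows that on $[0,a]$
\begin{equation}\label{improved}
\mu\le C_1\|f_0\|_\infty\le m/2,\qquad f=0\ \text{ for }|p|\ge P_0+1 .
\end{equation}
So there is no first time at which $\mu$ equals $m$, and \eqref{improved}
holds on all of $[0,T[$. We apply this to the maximal solution. Its momentum
support is bounded, and Theorem \ref{local} gives $T_{\max}=\infty$.
\hfill$\Box$

\section{A direct construction of the solution}\label{construction}

The proof of Theorem \ref{main} is complete. We add that the two propositions
also yield existence and uniqueness without Theorem \ref{local}, for the same
$\delta$. The method is the usual iteration for the Vlasov-Poisson system
\cite{ba77,r07}, carried out in canonical variables as in \cite{sai12}. Only
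one derivative of $f_0$ is used.

Fix $f_0\in\mathcal{D}_0$ with $\|f_0\|_\infty\le\delta$, and fix $T>0$.
Constants $C$ may now depend on both. For a large number $\Lambda$, let
$\mathcal{S}$ be the set of continuous $\sigma\colon[0,T]\times\R^3\to\R^4$
which satisfy \eqref{cone} and
\[
\sigma(0)=\int wf_0\,dp,\qquad \|\sigma(t)\|_\infty\le\frac m{(1+t)^3},\qquad
\ell_\sigma(t):=\log\big(e+\Lip\sigma(t)\big)\le\Lambda e^{\Lambda t}.
\]
This set is closed under uniform convergence, and it contains
$(1+t)^{-3}\int wf_0\,dp$ if $\Lambda$ is large.

\medskip
{\em Step 1: a map $\Gamma\colon\mathcal{S}\to\mathcal{S}$.} In this step the
constants do not depend on $\Lambda$. Let $\sigma\in\mathcal{S}$ and
$U=\K*\sigma$. For $0<h\le1$, integration by parts in
$\partial_k\partial_lU=\partial_l\K*\partial_k\sigma$ gives
\[
\partial_k\partial_lU(t,x)=\int_{|y|<h}\partial_l\K(y)\,\partial_k\sigma\,dy
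+\int_{|y|=h}\frac{y_k}h\,\partial_l\K(y)\,\sigma\,dS
+\int_{|y|>h}\partial_k\partial_l\K(y)\,\sigma\,dy,
\]
with $\sigma$ and $\partial_k\sigma$ evaluated at $(t,x-y)$. The first term is
bounded by $Ch\Lip\sigma(t)$. The other two are continuous in $(t,x)$ and
bounded by $C(1+|\log h|)$. Letting $h\to0$ shows that $\nabla^2U$ is
continuous, and $h=e^{-\ell_\sigma(t)}$ gives
$\|\nabla^2U(t)\|_\infty\le C\ell_\sigma(t)$.

In the variables $x$ and $u=p+A(t,x)$, the vector field of \eqref{char} is
\[
b(t,x,u)=\big(v(u-A),\ \nabla U\,w(u-A)\big).
\]
It is bounded, $b$ and $\nabla b=\nabla_{x,u}b$ are continuous, and
$\|\nabla b(t)\|_\infty\le C\ell_\sigma(t)$. Hence
\[
\partial_tg+b\cdot\nabla g=0,\qquad g(0,x,u)=f_0(x,u-A(0,x))
\]
has a unique $C^1$ solution $g\ge0$, and by Gronwall's lemma
$\|\nabla g(t)\|_\infty\le C\exp(C\int_0^t\ell_\sigma\,ds)$. The datum $g(0)$
is the same for all $\sigma\in\mathcal{S}$. The function
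$f(t,x,p):=g(t,x,p+A(t,x))$ is transported by $U$, and $f(0)=f_0$. We define
\begin{equation}\label{gamma}
\Gamma\sigma(t,x):=\int w(p)f(t,x,p)\,dp=\int w(u-A(t,x))\,g(t,x,u)\,du .
\end{equation}
By Propositions \ref{prop1} and \ref{prop2},
$\|\Gamma\sigma(t)\|_\infty\le m(1+t)^{-3}$, and $g(t)$ vanishes outside
$B_{R_0+t}\times B_{P_0+2}$. Differentiating \eqref{gamma} we find
$\Lip\Gamma\sigma(t)\le C(1+\|\nabla g(t)\|_\infty)$, so that
\[
\ell_{\Gamma\sigma}(t)\le C\Big(1+\int_0^t\ell_\sigma(s)\,ds\Big)
\le Ce^{\Lambda t}.
\]
Thus $\Gamma$ maps $\mathcal{S}$ into itself for every large $\Lambda$.

\medskip
{\em Step 2: contraction.} Fix such a $\Lambda$. Let
$\sigma,\bar\sigma\in\mathcal{S}$ and
$d(t)=\|\sigma(t)-\bar\sigma(t)\|_\infty$. Proposition \ref{prop2} gives
$|A-\bar A|\le C_2(1+t)^2d(t)$ and $|b-\bar b|\le Cd(t)$. From
$(\partial_t+b\cdot\nabla)(g-\bar g)=(\bar b-b)\cdot\nabla\bar g$ we obtain
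$|g-\bar g|\le C\int_0^td(s)\,ds$. Since $\int g\,du\le m(1+t)^{-3}$ and
$mC_2=\alpha$, formula \eqref{gamma} yields
\[
\|\Gamma\sigma(t)-\Gamma\bar\sigma(t)\|_\infty
\le\alpha\,d(t)+C\int_0^td(s)\,ds .
\]
So $\Gamma$ is a contraction for the norm
$\sup_te^{-\lambda t}\|\sigma(t)\|_\infty$ if $\lambda$ is large. Let $\sigma$
be its fixed point, and let $U$, $g$ and $f$ be the associated functions.

\medskip
{\em Step 3: regularity.} By \eqref{gamma}, $\nabla_x\sigma$ is continuous. To
treat $\partial_t\sigma$, let $0\le t_0<T$ and $I=[t_0,t_0+1]\cap[0,T]$. Let
$Y$ be the space of continuous $\zeta\colon\R^3\to\R^4$ which vanish outside
$B_{R_0+t_0+1}$, with the supremum norm, and let $A_\zeta$ be the vector part
of $\K*\zeta$. Keeping $g$ fixed, define $F\colon I\times Y\to Y$ by
\[
F(t,\zeta)(x):=\int w(u-A_\zeta(x))\,g(t,x,u)\,du .
\]
This map is $C^1$, because $g$ is $C^1$ with compact support,
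$\zeta\mapsto A_\zeta$ is bounded and linear, and $w$ has bounded derivatives
of all orders. Moreover
\[
\|\partial_\zeta F\|\le m(1+t_0)^{-3}\,C_2(2+t_0)^2\le4\alpha<1 .
\]
Hence $\sigma(t)$ is the only solution of $\zeta=F(t,\zeta)$, and by the
implicit function theorem $t\mapsto\sigma(t)\in Y$ is $C^1$ on $I$. It follows
that $\sigma$, $U$, $\nabla U$ and $f$ are $C^1$, and the fields \eqref{pot}
have the required regularity. Now \eqref{char} is equivalent to the
characteristic system of \eqref{vlasov}. So $f$ solves \eqref{vlasov}, and
\eqref{darwin} holds by the Appendix.

\medskip
{\em Step 4: uniqueness.} Let $\bar f$ be any classical solution on $[0,T]$
with datum $f_0$. The proof of \eqref{improved} did not use Theorem
\ref{local}, so the source $\bar\sigma$ of $\bar f$ lies in $\mathcal{S}$ once
$\Lambda$ is large enough. It is a fixed point of $\Gamma$. Hence
$\bar\sigma=\sigma$ and $\bar f=f$. As $T$ was arbitrary, there is a global
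classical solution, and every classical solution with datum $f_0$ is a
restriction of it. \hfill$\Box$

\section*{Appendix}

We check the classical formulas \eqref{kernel}, which can also be found in
\cite[Section 2.2]{sai12}. Let $N=1/(4\pi|x|)$ and $W=|x|/(8\pi)$. In the
sense of distributions,
\[
-\Delta N=\delta_0,\qquad
\nabla^2W=\frac1{8\pi|x|}\Big(\id-\frac{x\otimes x}{|x|^2}\Big),\qquad
\Delta W=N .
\]
For $\rho,j\in C^1_c(\R^3)$ the projection is
$\mathbb{P}j=j+\nabla(N*\nabla\cdot j)$, and \eqref{kernel} reads
\[
\Phi=-N*\rho,\qquad A=N*j-\nabla(W*\nabla\cdot j).
\]
Therefore $\Delta\Phi=\rho$, $\Delta A=-\mathbb{P}j$ and $\nabla\cdot A=0$. By
\eqref{kernel} both potentials tend to zero at infinity, and by Liouville's
theorem they are the only such solutions. Finally, \eqref{vlasov} implies
$\partial_t\rho+\nabla\cdot j=0$. This gives
$\nabla\times B=\mathbb{P}j=j+\partial_tE_L$, which is the first equation in
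\eqref{darwin}. The other three follow at once from \eqref{pot}.

\end{document}
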